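\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\s}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\supp}{\operatorname{supp}}

\title{Regularity for the homogeneous $(n-1)$-Hessian equation without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a partial regularity theorem for the degenerate equation $\s_{n-1}(D^2u)=0$ in $\R^n$, $n\geq3$. Let $\Omega$ be a bounded, smooth, strictly $(n-2)$-convex domain, and prescribe arbitrary positive densities at finitely many points of $\Omega$. For constant boundary data, and also for generic smooth boundary data, the solution is real analytic and the equation is elliptic outside the poles and a closed set of Hausdorff dimension at most $n-2$. The dimension bound for the loss of ellipticity is optimal. This follows from a structure theorem for all $C^{1,1}$ solutions: apart from affine pieces that must reach the boundary, the gradient is a branched covering. Earlier smoothness results for this problem required a convex domain and a single pole.
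\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq}
\s_{n-1}(D^2u)=0,\qquad n\geq3,
\end{equation}
where $\s_k$ is the $k$-th elementary symmetric function of the eigenvalues. Xiao \cite{X} recently constructed smooth solutions of \eqref{eq} on strictly convex domains with one pole of large density, and suggested that convexity is necessary for smoothness. We describe what happens for nonconvex domains, arbitrary densities, and any number of poles, including none.

Let us fix the terminology. We write $\Gamma$ for the open convex cone of symmetric matrices with $\s_1,\dots,\s_{n-1}>0$, and we set
\[\ga:=\frac{n-2}{n-1}.\]
A smooth domain is \emph{strictly $(n-2)$-convex} if $\s_1,\dots,\s_{n-2}$ of the principal curvatures of its boundary are positive. This is the natural condition for solving the Dirichlet problem for \eqref{eq}. When $n=3$ it means positive mean curvature, so domains of every genus occur.

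\begin{definition}
A continuous function $u$ is \textbf{$(n-1)$-convex} if every $C^2$ function touching it from above has Hessian in $\bar\Gamma$ at the touching point. It is a \textbf{solution} of \eqref{eq} if, in addition, no $C^2$ function with Hessian in $\Gamma$ touches it from below. A solution is \textbf{admissible} on an open set if it is $C^2$ there and $(\p\s_{n-1}/\p u_{ij})$ is positive definite.
\end{definition}

Given a finite, possibly empty, set $Z=\{z_1,\dots,z_N\}\subset\Omega$ and numbers $c_j>0$, the Dirichlet problem with prescribed densities (DPPD) asks for $u\in C^0(\bar\Omega)$ such that
\begin{equation}\label{dppd}
\left\{\begin{aligned}
&u\text{ is a solution of \eqref{eq} in }\Omega\setminus Z,\\
&u=\varphi\text{ on }\p\Omega,\\
&\lim_{r\to0}\ \sup_{0<|x-z_j|\leq r}\frac{u(x)-u(z_j)}{|x-z_j|^\ga}=c_j,\qquad 1\leq j\leq N.
\end{aligned}\right.
\end{equation}
This is the Dirichlet problem for a Hessian measure consisting of point masses, and its weak solvability goes back to Trudinger and Wang \cite{TW97}. We say that an affine function $\ell$ is \emph{tangent to $\varphi$} at $y\in\p\Omega$ if $\varphi-\ell$ and its tangential gradient vanish at $y$.

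Our main result is the following.

\begin{theorem}\label{thm-main}
Let $\Omega\subset\R^n$, $n\geq3$, be a bounded, smooth, strictly $(n-2)$-convex domain, let $\varphi\in C^\infty(\p\Omega)$, and let $u$ solve \eqref{dppd}. Assume one of the following:
\begin{enumerate}
\item[(a)] $\varphi$ is constant and $N\geq1$;
\item[(b)] no affine function is tangent to $\varphi$ at infinitely many points.
\end{enumerate}
Then there is a relatively closed set $S\subset\Omega$, disjoint from $Z$, with
\[\dim_{\mathcal H}S\leq n-2,\]
such that $u$ is real analytic and admissible in $\Omega\setminus(S\cup Z)$. The map $Du:\Omega\setminus Z\to\R^n$ is discrete and open, and $S$ is its branch set. Near each pole, $|D^mu(x)|\leq C_m|x-z_j|^{\ga-m}$ for all $m\geq1$.
\end{theorem}

Condition (b) holds for almost every polynomial perturbation of any given $\varphi$. Some such condition is needed, and the bound $n-2$ is attained for data satisfying (b). These facts are proved in Appendix \ref{app}.

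Theorem \ref{thm-main} rests on a local result that involves no boundary conditions.

\begin{definition}
Let $u\in C^1(U)$. For an affine function $\ell$, let
\[K_\ell:=\{x\in U:\ u(x)=\ell(x),\ Du(x)=D\ell\},\]
and let $\Lambda_\ell$ be the set of non-isolated points of $K_\ell$. The \textbf{flat set} of $u$ is $\Lambda:=\bigcup_\ell\Lambda_\ell$.
\end{definition}

\begin{theorem}\label{thm-local}
Let $U\subset\R^n$ be open and let $u\in C^{1,1}_{loc}(U)$ be a solution of \eqref{eq}.
\begin{enumerate}
\item[(i)] $\Lambda$ is relatively closed in $U$. For every $\ell$, the restriction to $\Lambda_\ell$ of a $C^2$ function with Hessian in $\Gamma$ has no local maximum.
\item[(ii)] On $U\setminus\Lambda$ the map $Du$ is discrete and open. Its local degree at $x$ is $-i(x)$, where $i(x)$ is a positive integer.
\item[(iii)] The set $S:=\{i\geq2\}$ is relatively closed in $U\setminus\Lambda$, and $\dim_{\mathcal H}S\leq n-2$. The function $u$ is real analytic in $U\setminus(\Lambda\cup S)$, and this is the largest open set on which $u$ is admissible.
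\item[(iv)] For each $x_0\in U\setminus\Lambda$ there are $c>0$ and $M=M(n,i(x_0))$ such that $|Du(x)-Du(x_0)|\geq c|x-x_0|^M$ near $x_0$.
\end{enumerate}
\end{theorem}

We also obtain a bound for the branching that does not depend on the shape of the domain.

\begin{theorem}\label{thm-count}
Let $\Omega$, $\varphi$, $u$ be as in Theorem \ref{thm-main}, without assuming (a) or (b), and let $\varphi_0:=\min\varphi$. Then $u\in C^{1,1}_{loc}(\bar\Omega\setminus Z)$, and each $\Lambda_\ell$ lies in the convex hull of the points at which $\ell$ is tangent to $\varphi$. In particular $u\geq\varphi_0$ on $\Lambda$. Moreover, for every $p\in\R^n$,
\begin{equation}\label{littlewood}
\sum_{Du(x)=p,\ u(x)<\varphi_0}i(x)\,\big(\varphi_0-u(x)\big)\leq\sum_{j=1}^N\big(\varphi_0-u(z_j)\big)_+ .
\end{equation}
Consequently, if $\varphi=0$ and $Z=\{z\}$, then $u$ is real analytic and admissible in $\{u<u(z)/2\}\setminus\{z\}$.
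\end{theorem}

Two questions are left open. We do not know whether $D^2u$ is continuous across $S$; in our example with $S\neq\emptyset$, it is ellipticity that fails. Also, the method does not apply to $\s_k=0$ with $2\leq k\leq n-2$.

\subsection{Related work}
Weak solutions with isolated singularities were studied by Trudinger--Wang \cite{TW97,TW99}, Labutin \cite{La} and Harvey--Lawson \cite{HL16,HL18}. The general regularity theory for degenerate Hessian equations, due to Krylov \cite{Kr} and Ivochkina--Trudinger--Wang \cite{ITW}, stops at $C^{1,1}$. For punctured domains see Gao--Ma--Zhang \cite{GMZ}.

The model for going further is Lempert's theorem \cite{Le} on the complex Monge--Amp\`ere equation in convex domains. Xiao \cite{X} proved its analogue for \eqref{eq}. Zhang and Zhou \cite{ZZ} have since proved smoothness of the $k$-Hessian Green function of a uniformly convex domain for every $k<n$, and a corresponding result for convex rings. Both papers use convexity to show that the equation never degenerates. In our setting it can degenerate, and we know of no earlier result beyond $C^{1,1}$ for general domains.

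Several ingredients of our proof have classical sources. Where $\det D^2u\neq0$, the Legendre transform of a solution of \eqref{eq} is harmonic; harmonic gradient maps were studied by Lewy \cite{Lw} and Gleason--Wolff \cite{GW}. Theorem \ref{thm-local}(ii) is an analogue of Reshetnyak's theorem \cite{Re}, but here no bound on the distortion is available. Inequality \eqref{littlewood} is modeled on Littlewood's inequality for the Nevanlinna counting function. Stratifying by multiplicity and using the harmonicity of the average of the sheets are ideas from Almgren's theory of $Q$-valued functions \cite{Al,DS}. Recently Stanbury \cite{St} showed that gradients of $Q$-valued $C^1$ harmonic functions are locally Dirichlet minimizing, and H\"older continuity of stationary $Q$-valued maps was proved in \cite{Dir}. Those results start from a finitely valued function. That the Legendre transform is such a function is the main thing to be proved here, and we do not use them.

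\subsection{Comments on the proof}
The Legendre transform of a $C^{1,1}$ solution is not a function. The gradient could collapse whole continua, or open sets, to points. Nevertheless, one trace of harmonicity survives. If $\chi$ is a subsolution of the linearized equation, then the sum of $\chi$ over the fiber $\{Du=p\}$ is a subharmonic function of $p$, even where the linearized operator vanishes identically.

The first step is to show that the fibers are finite. Subharmonicity bounds the number of points in almost every fiber. It also shows that on \emph{every} fiber, subsolutions attain their maxima on a certain finite set $F$. Now the sum of the Riesz kernels $|x-a|^\ga$ over $a\in F$ is a subsolution, and since $\ga<1$ it has a cusp minimum at each point of $F$. These two facts are incompatible unless the fiber is discrete.

The second step is to estimate the branch set. The average of the points of a fiber is harmonic in $p$. Hence $Du$ has a smooth left inverse on each stratum of constant index. We then show that every quadratic blow-up at a branch point is a convex function of at most $n-2$ variables. Together, these two facts confine the tangent sets of each stratum to $(n-2)$-planes.

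\subsection{Outline}
Section \ref{prelim} collects algebraic facts and the results we quote. Section \ref{counting} introduces the counting functions. Parts (i) and (ii) of Theorem \ref{thm-local} are proved in Section \ref{fibers}, and parts (iii) and (iv) in Section \ref{branch}. Section \ref{poles} treats the poles. Theorems \ref{thm-main} and \ref{thm-count} are proved in Section \ref{global}.

\section{Notations and preliminaries}\label{prelim}

For a symmetric matrix $A$, let $T(A):=(\p\s_{n-1}/\p A_{ij})$ and $J(A):=-\det A$. We write $T[\xi]:=\xi\cdot T\xi$. Recall that $T(A)\geq0$ for $A\in\bar\Gamma$, and that $\bar\Gamma$ contains the nonnegative matrices. G{\aa}rding's inequality gives
\begin{equation}\label{garding}
\tr(T(A)B)\geq0\qquad\text{for }A,B\in\bar\Gamma.
\end{equation}

\begin{lemma}\label{lem-alg}
Let $A\in\p\Gamma$. Then $\tr(T(A)A)=0$ and $T(A)A=-\cof A$. Moreover, either
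\begin{enumerate}
\item $J(A)>0$ and $T(A)=J(A)A^{-2}$ is positive definite, or
\item $A\geq0$, $\operatorname{rank}A\leq n-2$, and $T(A)$ is singular.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\la_1\geq\dots\geq\la_n$ be the eigenvalues of $A$. The two identities follow from homogeneity and from $\la_i\s_{n-2}(\la|i)+\s_{n-1}(\la|i)=\s_{n-1}(\la)=0$. In $\bar\Gamma$ one has $\la_{n-1}+\la_n\geq0$. If $\la_n<0$, all the other eigenvalues are therefore positive, and (1) follows. If $\la_n\geq0$, then $\s_{n-1}=0$ forces $\la_{n-1}=\la_n=0$, which gives (2).
\end{proof}

The Hessian of $(|x|^2+s)^{\ga/2}$, $s\geq0$, is a positive multiple of a matrix with eigenvalues $(1,\dots,1,t)$, where $t\geq-1/(n-1)$. Equality holds when $s=0$. Thus $|x|^\ga$ is an admissible solution in $\R^n\setminus\{0\}$, and it is a uniform limit of smooth $(n-1)$-convex functions. For a finite family $F$ of points, repetitions allowed, we put
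\[\kappa_F(x):=\sum_{a\in F}|x-a|^\ga .\]
Since $\ga<1$, we have the following \emph{cusp property}.
\begin{equation}\label{cusp}
\parbox{0.82\textwidth}{If $\psi$ is Lipschitz and $t>0$, then $\psi+t\kappa_F$ has a strict local minimum at each point of $F$.}
\end{equation}

Besides the comparison principle for viscosity solutions, we quote three results.

\smallskip
\noindent\textbf{(A)} \cite{TW97,TW99} A sequence of $(n-1)$-convex functions that is locally uniformly bounded above and vanishes at a fixed point is locally bounded in $C^{0,\ga}$.

\smallskip
\noindent\textbf{(B)} \cite{Kr,ITW} Let $\Omega$ be bounded, smooth and strictly $(n-2)$-convex, $\varphi\in C^\infty(\p\Omega)$, and $0\leq h\in C^{1,1}(\bar\Omega)$. Then the $(n-1)$-convex solution of $\s_{n-1}(D^2u)=h^{n-1}$, $u|_{\p\Omega}=\varphi$, belongs to $C^{1,1}(\bar\Omega)$. Its norm is controlled by $\Omega$, $\|\varphi\|_{C^4}$ and $\|h\|_{C^{1,1}}$.

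\smallskip
\noindent\textbf{(C)} \cite{Sa} Suppose solutions $u_j$ converge locally uniformly to a smooth admissible solution $v$. Then on each compact set, $u_j$ is smooth and admissible for large $j$, and $u_j\to v$ in every $C^m$.

\smallskip
Statement (C) is Savin's small perturbation theorem followed by the Schauder estimates. It is applied to the operator $A\mapsto\sup\{t:A-tI\in\Gamma\}$, which is degenerate elliptic everywhere, and smooth and uniformly elliptic near the values of $D^2v$.

\smallskip
In Sections \ref{counting}--\ref{branch}, $u\in C^{1,1}_{loc}(U)$ is a solution, so $D^2u\in\p\Gamma$ almost everywhere. We write
\[f:=Du,\qquad T:=T(D^2u),\qquad J:=J(D^2u)\geq0,\qquad L\chi:=\tr(TD^2\chi).\]
Note that $Lu=0$, and that $L\chi\geq0$ a.e. if $\chi\in C^{1,1}$ is $(n-1)$-convex. The rows of $T$ and of $\cof D^2u$ are divergence free in the sense of distributions, as one sees by mollifying $u$.

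\section{Counting functions}\label{counting}

Given an open set $V\subset U$ and a function $\chi$ on $V$, we define
\[\N_\chi(p):=\sum_{x\in V,\ f(x)=p}\chi(x).\]
By the area formula, $\int\N_\chi\,\phi\,dp=\int_V\chi\,\phi(f)J\,dx$. Also, for almost every $p$, each point of $f^{-1}(p)$ is a point of differentiability of $f$ with $J>0$.

\begin{lemma}\label{lem-green}
Let $\chi\in C^{1,1}_{loc}(V)$ and $\phi\in C_c^\infty(\R^n)$, and suppose that $\supp\chi\cap f^{-1}(\supp\phi)$ is a compact subset of $V$. Then
\begin{equation}\label{green}
\int\N_\chi\,\Delta\phi\,dp=\int_V\phi(f)\,L\chi\,dx .
\end{equation}
\end{lemma}
\begin{proof}
Put $A=D^2u$ and $C=\cof A$. The vector fields $\phi(f)D\chi$ and $\chi\,(D\phi)(f)$ are Lipschitz with compact support. Testing $\operatorname{div}T=0$ with the first and $\operatorname{div}C=0$ with the second, we get
\begin{align*}
0&=\int\phi(f)L\chi+D\chi\cdot TA\,(D\phi)(f),\\
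0&=\int D\chi\cdot C\,(D\phi)(f)-\chi J\,(\Delta\phi)(f).
\end{align*}
Add these identities and use $TA+C=0$.
\end{proof}

\begin{lemma}\label{lem-sub}
Let $G\subset\R^n$ be open and $\Psi\in C^{1,1}_{loc}(V)$. Suppose that $L\Psi\geq0$ a.e. in $V\cap f^{-1}(G)$, and that
\begin{equation}\label{proper}
\{x\in V:\Psi(x)\geq0,\ f(x)\in E\}\text{ is compact for each compact }E\subset G.
\end{equation}
Then $\N_{\Psi_+}$ agrees a.e. in $G$ with a subharmonic function.
\end{lemma}
\begin{proof}
If $g$ is smooth, convex and zero on $(-\infty,0]$, then $L(g(\Psi))=g'L\Psi+g''T[D\Psi]\geq0$. Apply \eqref{green} to $\chi=g(\Psi)$ with $\phi\geq0$, and let $g$ increase to $t_+$.
\end{proof}

Counting functions do not see the region where $J=0$. The next lemma deals with that region.

\begin{lemma}\label{lem-convex}
Suppose that $J=0$ a.e. in a ball $B$ centered at $x_1$, and let $\ell$ be the affine function tangent to $u$ at $x_1$. Then $u=\ell$ on $X:=\{x\in B:f(x)=f(x_1)\}$. Moreover, if $\psi\in C^2(B)$ and $D^2\psi\in\Gamma$, then $\psi|_X$ does not have a local maximum at $x_1$.
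\end{lemma}
\begin{proof}
By Lemma \ref{lem-alg}, $u$ is convex in $B$. Hence $u\geq\ell$ and $X=\{u=\ell\}\cap B$. Suppose that $\psi|_X$ has a local maximum at $x_1$. For small $\e$ and a small ball $B'$ centered at $x_1$, the function $\tilde\psi=\psi-\psi(x_1)-\e|x-x_1|^2$ has Hessian in $\Gamma$ and is negative on $X\cap\p B'$. For large $M$, the function $M(u-\ell)-\tilde\psi$ is then positive on $\p B'$ and zero at $x_1$, so it has an interior minimum. Thus a function with Hessian in $\Gamma$ touches $u$ from below, which is impossible.
\end{proof}

\begin{lemma}\label{lem-index}
Let $x_0$ be an isolated point of $f^{-1}(p_0)$, and let $-i(x_0)$ be the local degree of $f$ at $x_0$. Then $i(x_0)\geq1$. If $B$ is a small ball centered at $x_0$, then every $p$ near $p_0$ has a preimage in $B$, and almost every such $p$ has exactly $i(x_0)$ of them.
\end{lemma}
\begin{proof}
Since $J\geq0$, the degree formula for Lipschitz maps gives $\deg(f,B,p)=-\#(B\cap f^{-1}(p))$ for a.e. $p$ near $p_0$. So $i(x_0)\geq0$. If $i(x_0)=0$, the area formula shows that $J=0$ a.e. near $x_0$. This contradicts Lemma \ref{lem-convex} with $\psi=|x|^2$, because $x_0$ is isolated in its fiber. Hence the degree is nonzero, and the remaining assertions follow.
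\end{proof}

\section{Finiteness of the fibers}\label{fibers}

The following proposition is the key result of the paper.

\begin{proposition}\label{prop-key}
Let $B\Subset U$ be a ball, $\ell$ an affine function, and $\psi\in C^2(\bar B)$. Suppose that $D^2\psi\in\Gamma$ on $\bar B$ and $\psi<0$ on $K_\ell\cap\p B$. Then every $x_0\in K_\ell\cap B$ with $\psi(x_0)>0$ has a neighborhood in which all fibers of $f$ are finite.
\end{proposition}

\begin{proof}
Subtracting $\ell$ from $u$, we may assume $\ell=0$.

\textbf{Step 1. Almost all fibers are finite.} Choose $\e>0$ with $D^2\psi-2\e I\in\Gamma$ on $\bar B$. Choose $M$ so large that
\[\Psi:=\psi-Mu^2\]
is negative on $\p B\cap\{f=0\}$. Then choose $r>0$ such that $Mr^2<\e$ and $\Psi<0$ on $\p B\cap\{|f|\leq r\}$. By \eqref{garding} and $Lu=0$,
\[L\Psi=L\psi-2M\,T[Du]\geq2(\e-Mr^2)\tr T\geq0\qquad\text{in }B\cap\{|f|<r\}.\]
Let $\eta:=\psi(x_0)/2$ and fix $p_0$ with $|p_0|<r$. Since $B\cap\{\Psi>\eta,\ |f|<r\}$ is a neighborhood of $x_0$, it is enough to prove that
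\[Y:=\{x\in B:f(x)=p_0,\ \Psi(x)>\eta\}\]
is finite.

By Lemma \ref{lem-sub} with $V=B$ and $G=B_r(0)$, the function $\N_{\Psi_+}$ is essentially bounded near $p_0$. Hence there is an integer $Q$ such that a.e. $p$ near $p_0$ has at most $Q$ preimages in $B\cap\{\Psi\geq\eta\}$. By Lemma \ref{lem-index}, $Y$ has at most $Q$ isolated points. Around each of them remove from $B$ a small closed ball containing no other point of $f^{-1}(p_0)$, and call the remaining open set $V$. If $G$ is a sufficiently small ball centered at $p_0$, then $V$, $G$ and $\Psi$ still satisfy \eqref{proper}. The set
\[X:=\{x\in V:f(x)=p_0,\ \Psi(x)\geq0\}\]
is compact, and it has no isolated point at which $\Psi>\eta$. We shall show that $\Psi\leq\eta$ on $X$. This says that $Y$ consists of its isolated points.

\textbf{Step 2. A finite set that controls $X$.} Let $\mathcal F$ be the set of $(n-1)$-convex functions $\theta\in C^2(\bar B)$ with $\theta\leq-\eta$. Let $\{\theta_k\}$ be a sequence in $\mathcal F$ that is dense in the uniform norm. By Lemma \ref{lem-sub}, the counting function of $(\Psi+\theta_k)_+$ on $V$ agrees a.e. in $G$ with a subharmonic function $N_k$. Let $E\subset G$ be a null set outside of which all these equalities hold, together with the bound $Q$ from Step 1.

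For each $j$, upper semicontinuity gives a ball centered at $p_0$, of radius less than $1/j$, on which $N_k\leq N_k(p_0)+j^{-2}$ for all $k\leq j$. By the mean value inequality, this ball contains a point $p_j\notin E$ with $\sum_{k\leq j}N_k(p_j)\geq\sum_{k\leq j}N_k(p_0)$. Therefore
\begin{equation}\label{pj}
N_k(p_j)\geq N_k(p_0)-1/j\qquad\text{for }k\leq j.
\end{equation}
The sets $F_j:=\{x\in V:f(x)=p_j,\ \Psi(x)\geq\eta\}$ have at most $Q$ points and lie in a fixed compact subset of $V$. Along a subsequence they converge to a finite, possibly empty, set $F\subset X$.

\smallskip
\textbf{Claim.} \emph{Let $\theta$ be a uniform limit of functions in $\mathcal F$. If $\Psi+\theta\leq0$ on $F$, then $\Psi+\theta\leq0$ on $X$.}

\smallskip
\textbf{Proof of the claim.} Suppose not. Approximating $\theta-\delta$ for a small $\delta>0$, we find $k$ such that
\[\Psi+\theta_k<0\text{ on }F,\qquad\mu:=\max_X(\Psi+\theta_k)>0.\]
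Only points of $F_j$ contribute to $N_k(p_j)$, because $\theta_k\leq-\eta$. So $N_k(p_j)=0$ for large $j$ in the subsequence. By \eqref{pj}, $N_k(p_0)\leq0$, and hence $N_k<\mu/2$ near $p_0$.

Let $x_1\in X$ be a point where the maximum $\mu$ is attained. On a small ball around $x_1$ we have $\Psi+\theta_k>\mu/2$ and $N_k(f)<\mu/2$. Thus $f$ maps this ball into $E$, and $J=0$ a.e. in it. Since $\Psi(x_1)>0$, the set $X$ coincides with $f^{-1}(p_0)$ near $x_1$. By Lemma \ref{lem-convex}, on this set $u$ equals an affine function $\ell_1$ with gradient $p_0$. So
\[\Psi+\theta_k=\psi+\theta_k-M\ell_1^2\qquad\text{on }X\text{ near }x_1.\]
The right hand side has Hessian in $\Gamma$, because $M|p_0|^2<\e$, and its restriction to $X$ has a local maximum at $x_1$. This contradicts Lemma \ref{lem-convex} and proves the claim.

\smallskip
\textbf{Step 3. The cusp.} Suppose that $\Psi>\eta$ somewhere on $X$. For small $t>0$ we then have
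\[m:=\max_X(\Psi+t\kappa_F)>\eta+t\max_{\bar B}\kappa_F .\]
If $m'<m$ is close to $m$, then $\theta=t\kappa_F-m'$ is a uniform limit of functions in $\mathcal F$, and $\Psi+\theta$ is positive somewhere on $X$. By the claim, it is positive somewhere on $F$. Letting $m'\to m$, we see that the maximum $m$ is attained at a point $a\in F$, and that $\Psi(a)>\eta$. By \eqref{cusp}, $a$ is also a strict local minimum of $\Psi+t\kappa_F$. Hence $a$ is isolated in $X$, contrary to Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-local}(i) and (ii)]
Let $x_0\notin\Lambda$, and let $\ell$ be tangent to $u$ at $x_0$. There is a ball $B$ centered at $x_0$ with $K_\ell\cap\p B=\emptyset$. Proposition \ref{prop-key} with $\psi=1+|x|^2$ gives a neighborhood of $x_0$ in which all fibers of $f$ are finite. This neighborhood does not meet $\Lambda$. So $\Lambda$ is relatively closed and $f$ is discrete on $U\setminus\Lambda$. The rest of (ii) follows from Lemma \ref{lem-index}.

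Now suppose that $D^2\psi\in\Gamma$ and that $\psi|_{\Lambda_\ell}$ has a local maximum at $x_0$. The isolated points of $K_\ell$ form a countable set, so there is a small sphere $\p B_\rho(x_0)$ that contains none of them. For small $\e$, Proposition \ref{prop-key} applies on $B_\rho(x_0)$ to
\[\psi-\psi(x_0)-\e|x-x_0|^2+\e\rho^2/2.\]
It shows that $x_0$ is isolated in $K_\ell$, a contradiction.
\end{proof}

\section{The branch set}\label{branch}

\subsection{Normal neighborhoods}\label{normal}
Fix $x_0\in U\setminus\Lambda$, and let $p_0=f(x_0)$ and $Q=i(x_0)$. Choose a ball $B\Subset U\setminus\Lambda$ centered at $x_0$ with $f\neq p_0$ on $\bar B\setminus\{x_0\}$. Put
\[r_0:=\min_{\p B}|f-p_0|,\qquad G:=B_{r_0}(p_0),\qquad V_r:=B\cap\{|f-p_0|<r\},\qquad V:=V_{r_0}.\]
For $r\leq r_0$, the map $f:V_r\to B_r(p_0)$ is proper and open. Each component of $V_r$ is mapped onto $B_r(p_0)$ and so contains $x_0$. Thus $V_r$ is connected.

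By additivity of the degree, every $p\in G$ has exactly $Q$ preimages $a_1(p),\dots,a_Q(p)$ in $V$, if each $x$ is listed $i(x)$ times. This unordered $Q$-tuple depends continuously on $p$. In particular $i\leq Q$ on $V$, so $i$ is upper semicontinuous and $S$ is relatively closed.

Almost every $p$ has only preimages of index one. Hence $f(S\cap V)$ is a null set, and it is closed in $G$ by properness. From now on we use the representative $\N_\chi(p)=\sum_l\chi(a_l(p))$, which is continuous when $\chi$ is. Identity \eqref{green} holds for all $\chi\in C^{1,1}_{loc}(V)$ and $\phi\in C_c^\infty(G)$. Taking for $\chi$ the coordinate functions, we find that
\[\bar a:=\frac1Q\sum_{l=1}^Qa_l\]
is harmonic in $G$. Clearly,
\begin{equation}\label{leftinv}
x=\bar a(f(x))\qquad\text{for all }x\in V\cap\{i=Q\}.
\end{equation}

\begin{lemma}\label{lem-regular}
The function $u$ is real analytic in $U\setminus(\Lambda\cup S)$, and this is the largest open set on which it is admissible. The set $S$ has Lebesgue measure zero.
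\end{lemma}
\begin{proof}
If $Q=1$, then $f:V\to G$ is a homeomorphism with real analytic inverse $\bar a$. Since $f$ is Lipschitz, $D\bar a$ is invertible. So $f$ is real analytic and $J>0$, and $u$ is admissible by Lemma \ref{lem-alg}. Conversely, if $u$ is admissible near a point, then $f$ is a local diffeomorphism there, and the point lies in neither $\Lambda$ nor $S$.

If $Q\geq2$, then by \eqref{leftinv} the set $V\cap\{i=Q\}$ is contained in the image of the null set $f(S\cap V)$ under the smooth map $\bar a$. Countably many sets of this form cover $S$.
\end{proof}

On the open set $G':=G\setminus f(S\cap V)$, which has full measure, the $a_l$ are locally real analytic. There $Da_l=A_l^{-1}$, where $A_l:=D^2u\circ a_l$. Since $T=J(D^2u)^{-2}$, the area formula gives
\begin{equation}\label{energy}
\int_E\sum_l|D(\chi\circ a_l)|^2\,dp=\int_{V\cap f^{-1}(E)}T[D\chi]\,dx
\end{equation}
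for Borel sets $E\subset G$ and functions $\chi$ that are locally Lipschitz in $V\setminus S$.

\subsection{Blow-ups at branch points}

\begin{lemma}\label{lem-energy}
We have
\[\int_{B_r(p_0)\cap G'}\sum_l|DA_l|^2\,dp=o(r^{n-2})\qquad\text{as }r\to0.\]
Moreover, if $\chi=\Phi(D^2u,x,Du)$ with $\Phi$ smooth, then $\N_\chi\in W^{1,2}_{loc}(G)$.
\end{lemma}
\begin{proof}
Let $K$ be a Lipschitz constant for $f$ near $\bar B$. For a unit vector $e$ and small $h>0$, set
\[g_h(x):=K+\frac{u(x+he)+u(x-he)-2u(x)}{h^2}\in[0,2K].\]
By \eqref{garding} and $Lu=0$ we have $Lg_h\geq0$, and so $L(g_h^2)\geq2T[Dg_h]$. For $0\leq\phi\in C_c^\infty(G)$, \eqref{green} yields
\begin{equation}\label{cacc}
2\int_V\phi(f)\,T[Dg_h]\,dx\leq\int\N_{g_h^2}\,\Delta\phi\,dp .
\end{equation}
As $h\to0$, $g_h\to g:=K+u_{ee}$ in $C^1_{loc}(V\setminus S)$. By Fatou's lemma and dominated convergence, \eqref{cacc} holds for $g$ as well. In particular, $\N_{g^2}$ agrees a.e. with a bounded subharmonic function $N$. By upper semicontinuity and the mean value inequality, the average of $|N-N(p_0)|$ over $B_r(p_0)$ tends to zero.

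Take $\phi=\phi_0((p-p_0)/r)$, where $\phi_0$ is a fixed cutoff function equal to $1$ on $B_1$. The right hand side of \eqref{cacc} for $g$ equals $\int(N-N(p_0))\Delta\phi=o(r^{n-2})$. The entries of $D^2u$ are linear combinations of finitely many $u_{ee}$, so the first assertion follows from \eqref{energy}.

For the second, suppose first that $\chi$ is any Lipschitz function, and let $Y\in C_c^\infty(G;\R^n)$. Testing $\operatorname{div}\cof D^2u=0$ with $\chi\,Y(f)$ gives
\[\int\N_\chi\operatorname{div}Y\,dp=-\int_VJ\,(D^2u)^{-1}D\chi\cdot Y(f)\,dx .\]
Hence the weak gradient of $\N_\chi$ is $\sum_lD(\chi\circ a_l)$, which is controlled in $L^2$ by \eqref{energy}. Now let $\chi=\Phi(D^2u,x,Du)$. Replace $D^2u$ by the corresponding combinations of second differences, to obtain Lipschitz functions $\chi_h$. By \eqref{cacc}, the functions $\N_{\chi_h}$ are bounded in $W^{1,2}_{loc}(G)$. They converge to $\N_\chi$ a.e., so $\N_\chi\in W^{1,2}_{loc}(G)$.
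\end{proof}

\begin{proposition}\label{prop-blowup}
Let $x_0\in S$, normalized so that $x_0=0$, $u(0)=0$ and $Du(0)=0$. Suppose that $r_j\to0$ and that $u_j(y):=r_j^{-2}u(r_jy)$ converges to $v$ in $C^1_{loc}(\R^n)$. Then $Dv(\R^n)$ lies in a linear subspace of dimension at most $n-2$.
\end{proposition}
\begin{proof}
The limit $v$ is a solution with bounded Hessian.

\textbf{Step 1.} We show that $\det D^2v=0$ a.e. Suppose not. Jacobians are weakly continuous and the $D^2u_j$ are locally uniformly bounded. So there are $R,\delta>0$ such that, for large $j$, we have $J(D^2u_j)\geq\delta$ on a subset of $B_R$ of measure at least $\delta$. On this subset the pair
\[\big(D^2u_j,\ y-(D^2u_j)^{-1}Du_j\big)\]
stays in a fixed compact subset $\mathcal K$ of $\mathcal O:=\{A\text{ symmetric and invertible}\}\times\R^n$.

Let $a_l^j(p):=a_l(r_jp)/r_j$ and $A_l^j(p):=A_l(r_jp)$. For $0\leq\zeta\in C_c^\infty(\mathcal O)$, define
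\[X_j^\zeta(p):=\sum_l\zeta\big(A_l^j(p),\ a_l^j(p)-A_l^j(p)^{-1}p\big).\]
If $\zeta>0$ on $\mathcal K$, the area formula shows that $X_j^\zeta$ does not tend to $0$ in $L^1_{loc}(\R^n)$. Since $X_j^\zeta$ is linear in $\zeta$ and $\mathcal K$ is compact, there is a point $(A_*,c_*)\in\mathcal K$ such that the same conclusion holds whenever $\zeta(A_*,c_*)>0$. Fix such a $\zeta$.

By Lemma \ref{lem-energy}, $X_j^\zeta\in W^{1,2}_{loc}$, and its gradient can be computed on the open set of full measure where the sheets are smooth. There $Da_l^j=(A_l^j)^{-1}$. So when we differentiate $a_l^j-(A_l^j)^{-1}p$, only the term involving $DA_l^j$ remains. Consequently, for each $\rho>0$,
\[\int_{B_\rho}|DX_j^\zeta|^2\leq C(\zeta,\rho,Q)\,r_j^{2-n}\int_{B_{\rho r_j}\cap G'}\sum_l|DA_l|^2\longrightarrow0 .\]
The functions $X_j^\zeta$ are uniformly bounded, so a subsequence converges a.e. to a positive constant. Hence, for a.e. $p\in\R^n$ and all large $j$ in this subsequence, there is $(A,c)\in\supp\zeta$ with $Du_j(c+A^{-1}p)=p$. Letting $j\to\infty$ and then shrinking the support of $\zeta$ to $(A_*,c_*)$, we obtain
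\[Dv(c_*+A_*^{-1}p)=p\qquad\text{for all }p\in\R^n .\]
As $Dv(0)=0$, this means $Dv(y)=A_*y$. Therefore $|\deg(Du_j,B_1,0)|=1$ for large $j$. But this degree is $-i(0)\leq-2$, a contradiction.

\textbf{Step 2.} By Step 1 and Lemma \ref{lem-alg}, $v$ is convex and $\operatorname{rank}D^2v\leq n-2$ a.e. Let $\mathcal D$ be the convex set on which the Legendre transform of $v$ is finite. The set $Dv(\R^n)$ contains $0$, lies in $\mathcal D$, and contains the relative interior of $\mathcal D$. Let $P$ be the linear span of $\mathcal D$. Then $v$ is constant in the directions orthogonal to $P$, and $Dv:P\to P$ is a Lipschitz map whose image has interior points. So $D^2v$ has rank $\dim P$ on a set of positive measure. Hence $\dim P\leq n-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-local}(iii)]
It remains to estimate the dimension. Let $Q\geq2$, let $\Sigma:=\{i=Q\}$, and fix $x_0\in\Sigma$, normalized as in Proposition \ref{prop-blowup}. Every sequence $r_j\to0$ has a subsequence along which $u_j$ converges to some $v$ in $C^1_{loc}$. If $r_jy_j\in\Sigma$ and $y_j\to y$, then \eqref{leftinv} gives
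\[y=D\bar a(0)\,Dv(y).\]
By Proposition \ref{prop-blowup}, all such $y$ lie in one subspace of dimension at most $n-2$.

It follows that for each $\e>0$ and all small $r$, the set $\Sigma\cap B_r(x_0)$ lies within distance $\e r$ of an $(n-2)$-plane. It can therefore be covered by $C\e^{2-n}$ balls of radius $2\e r$. So for $s>n-2$, the Hausdorff content satisfies
\[\mathcal H^s_\infty(\Sigma\cap B_r(x_0))=o(r^s)\qquad\text{for every }x_0\in\Sigma.\]
On the other hand, the upper density of $\mathcal H^s_\infty$ on $\Sigma$ is positive at $\mathcal H^s$-almost every point of $\Sigma$ \cite[2.10.19]{Fe}. Hence $\mathcal H^s(\Sigma)=0$. Taking the union over $Q$ completes the proof.
\end{proof}

\subsection{Finite order of vanishing}
We now make Step 3 of Proposition \ref{prop-key} quantitative.

\begin{proof}[Proof of Theorem \ref{thm-local}(iv)]
Let $x_0=p_0=0$, and let $\delta(r):=\sup_{V_r}|x|$. It suffices to find $m=m(n,Q)$ such that
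\begin{equation}\label{decay}
\delta(4^{-m}r)\leq\delta(r)/2\qquad\text{for all }r\leq r_0,
\end{equation}
since iteration then gives $|x|\leq C|f(x)|^{1/(2m)}$ in $V$. After rescaling $x$, we may assume $\delta(r)=1$.

For a $Q$-tuple $F$ in $\bar B_1$, let $\chi_F:=(\kappa_F-\max_F\kappa_F)_+$. By Lemma \ref{lem-sub} and uniform approximation, $\N_{\chi_F}$ is subharmonic. Let $Y\subset\bar B_1$ be a compact connected set of diameter at least $1/2$ that contains $F$. Then $\max_Y\chi_F>0$ by \eqref{cusp}. The pairs $(Y,F)$ form a compact space, so
\[\max_Y\chi_F\geq c=c(n,Q)>0 .\]
Put $\e=c/(2Q+2)$, and choose a finite $\e$-net $\chi_1,\dots,\chi_P$ of the family $\{\chi_F\}$ in $C^0(\bar B_1)$. Let $M_k(\rho):=\sup_{B_\rho}\N_{\chi_k}$. These are nondecreasing functions of $\rho\leq r$, bounded by a constant depending only on $n$ and $Q$.

Suppose \eqref{decay} fails. By the pigeonhole principle, there is $\rho=4^{-j}r$ with $0\leq j<m$ such that
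\[\sum_k\big(M_k(\rho)-M_k(\rho/4)\big)\leq C(n,Q)/m .\]
Each $M_k(\rho)-\N_{\chi_k}$ is nonnegative and superharmonic in $B_\rho$. For $q\in B_{\rho/4}$ we have $B_{\rho/4}\subset B_{\rho/2}(q)\subset B_\rho$. So the average of this function over $B_{\rho/4}$ is at most $2^n(M_k(\rho)-M_k(\rho/4))$. Summing over $k$, we find $p\in B_{\rho/4}$ with
\[M_k(\rho)\leq\N_{\chi_k}(p)+2^nC/m\qquad\text{for all }k.\]
Take $F=(a_1(p),\dots,a_Q(p))$, and choose $\chi_k$ within $\e$ of $\chi_F$. Since $\chi_F=0$ on $F$, we have $\N_{\chi_k}(p)\leq Q\e$. Since $\bar V_\rho$ is connected, contains $F$, and has diameter at least $1/2$, we have $M_k(\rho)\geq c-\e$. Hence $c/2\leq2^nC/m$, which is false for large $m$.
\end{proof}

\section{Asymptotic behavior near the singularities}\label{poles}

From now on, $\Omega$ and $\varphi$ are as in Theorem \ref{thm-count}, and $u$ solves \eqref{dppd}. The identification of the limit in the next lemma is known \cite{La,HL18}; we include the short argument.

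\begin{lemma}\label{lem-pole}
For each $j$, as $\rho\to0$,
\[u_\rho(x):=\rho^{-\ga}\big(u(z_j+\rho x)-u(z_j)\big)\longrightarrow c_j|x|^\ga\qquad\text{in }C^\infty_{loc}(\R^n\setminus\{0\}).\]
Consequently, $u$ is smooth and admissible in a punctured neighborhood of $z_j$, with $|D^mu|\leq C_m|x-z_j|^{\ga-m}$ for $m\geq1$, and $|Du|\to\infty$ at $z_j$. If $\delta$ is small, every sufficiently large $p$ has exactly one preimage under $Du$ in $B_\delta(z_j)\setminus\{z_j\}$.
\end{lemma}
\begin{proof}
Since $c_j>0$, no $C^2$ function touches $u$ from above at $z_j$. So $u$ is $(n-1)$-convex, and in particular subharmonic, across $z_j$. Comparison with multiples of $|x-z_j|^\ga$ in a punctured ball shows that the supremum in \eqref{dppd} is attained on $\p B_r(z_j)$.

By (A), the $u_\rho$ subconverge locally uniformly to $(n-1)$-convex functions $v$. Each limit satisfies $v\leq c_j|x|^\ga$, with equality somewhere on the unit sphere. Let $L_0$ be the linearized operator at $|x|^\ga$, which is locally uniformly elliptic in $\R^n\setminus\{0\}$. By \eqref{garding}, $L_0v\geq0$ in the viscosity sense, while $L_0|x|^\ga=0$. The strong maximum principle gives $v=c_j|x|^\ga$. Now (C) gives smooth convergence.

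For the last assertion, note that $Du\cdot(x-z_j)>0$ near $z_j$. If $|p|>\max_{\p B_\delta(z_j)}|Du|$ and $\delta'$ is small depending on $p$, the degree of $Du$ at $p$ on the annulus $\{\delta'<|x-z_j|<\delta\}$ is therefore $0-1=-1$. Since $\det D^2u<0$ there, $p$ has exactly one preimage.
\end{proof}

\begin{lemma}\label{lem-c11}
We have $u\in C^{1,1}_{loc}(\bar\Omega\setminus Z)$.
\end{lemma}
\begin{proof}
We remove the poles by composing $u$ with a convex function. Let $\tau>0$ be small, and let $D_j$ be the component of $\{u<u(z_j)+3\tau\}$ that contains $z_j$. By Lemma \ref{lem-pole}, the $D_j$ are disjoint, and in $\bar D_j\setminus\{z_j\}$ the function $u$ is smooth with $T[Du]>0$.

Let $\zeta(t)=b\,(t-\tau)_+^2(2\tau-t)_+^2$, where $b>0$ is chosen so that $(n-1)\int\zeta^{n-1}=1$. Define $g$ by
\[g'(t)=\Big((n-1)\int_{-\infty}^t\zeta^{n-1}\Big)^{1/(n-1)},\qquad g(2\tau)=2\tau .\]
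Then $g$ is $C^2$ and convex, constant for $t\leq\tau$, and equal to $t$ for $t\geq2\tau$. Also $(g')^{n-2}g''=\zeta^{n-1}$.

Put $\tilde u=u(z_j)+g(u-u(z_j))$ in $D_j$, and $\tilde u=u$ elsewhere. In $D_j$ we have $D^2\tilde u=g'D^2u+g''Du\otimes Du\in\bar\Gamma$. Since $\s_{n-1}$ is affine along rank one directions,
\[\s_{n-1}(D^2\tilde u)=h^{n-1},\qquad h:=\zeta\big(u-u(z_j)\big)\,T[Du]^{1/(n-1)} .\]
Extended by zero, $h$ belongs to $C^{1,1}(\bar\Omega)$, and $\tilde u$ solves this equation in the viscosity sense in all of $\Omega$. By (B) and the comparison principle, $\tilde u\in C^{1,1}(\bar\Omega)$. Outside the $D_j$ we have $u=\tilde u$, and inside them $u$ is smooth away from $z_j$.
\end{proof}

\section{Regularity for the DPPD}\label{global}

By Lemma \ref{lem-c11}, Theorem \ref{thm-local} applies in $U=\Omega\setminus Z$. For an affine function $\ell$, let $\mathcal T_\ell\subset\p\Omega$ be the compact set where $\ell$ is tangent to $\varphi$. The gradient of $u$ blows up at the poles and is continuous up to $\p\Omega$. Hence
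\begin{equation}\label{closure}
\overline{\Lambda_\ell}\subset\Lambda_\ell\cup\mathcal T_\ell .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-count}]
Suppose $\Lambda_\ell\neq\emptyset$, and let $e\in\R^n$ and $\e>0$. By Theorem \ref{thm-local}(i) and \eqref{closure}, the maximum of $e\cdot x+\e|x|^2$ over $\overline{\Lambda_\ell}$ is attained in $\mathcal T_\ell$. Letting $\e\to0$, we see that $\Lambda_\ell$ lies in the convex hull of $\mathcal T_\ell$. Since $\ell=\varphi\geq\varphi_0$ on $\mathcal T_\ell$, we get $u=\ell\geq\varphi_0$ on $\Lambda_\ell$.

Next, let $\Psi=\varphi_0-\e-u$, $V=\Omega\setminus Z$ and $G=\R^n$. Then $L\Psi=0$, and \eqref{proper} holds because $|Du|\to\infty$ at the poles. By Lemma \ref{lem-sub}, $\N_{\Psi_+}$ agrees a.e. with a subharmonic function on $\R^n$. By Lemmas \ref{lem-pole} and \ref{lem-c11}, a large $p$ has exactly one preimage near each pole and no others. These preimages tend to the poles as $|p|\to\infty$. The maximum principle therefore gives
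\[\N_{\Psi_+}(p)\leq\sum_j\big(\varphi_0-u(z_j)\big)_+\qquad\text{for a.e. }p .\]
Now fix any $p$ and any finite set of its preimages in $\{u<\varphi_0\}$. By Lemma \ref{lem-index}, almost every $p'$ close to $p$ has $i(x)$ preimages close to each of these points $x$. Letting $p'\to p$ and $\e\to0$, we obtain \eqref{littlewood}.

Finally, if $\varphi=0$ and $Z=\{z\}$, then \eqref{littlewood} gives $i(x)|u(x)|\leq|u(z)|$ wherever $u(x)<0$. So $i(x)=1$ whenever $u(x)<u(z)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We show that $\Lambda=\emptyset$. In case (a), $u$ is subharmonic and nonconstant. Thus $u<\varphi_0$ in $\Omega$, and Theorem \ref{thm-count} applies.

In case (b), suppose that $\Lambda_\ell\neq\emptyset$. The set $F=\mathcal T_\ell$ is finite. Consider a point where $\psi=|x|^2+\kappa_F$ attains its maximum over $\overline{\Lambda_\ell}$. In $\Omega$ the function $\psi$ is smooth with Hessian in $\Gamma$, so by Theorem \ref{thm-local}(i) this point is not in $\Lambda_\ell$. By \eqref{closure} it belongs to $F$. But then it is a strict local minimum of $\psi$ by \eqref{cusp}, and it is a limit of points of $\Lambda_\ell$. This is a contradiction.

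The theorem now follows from Theorem \ref{thm-local} and Lemma \ref{lem-pole}.
\end{proof}

\appendix
\section{Generic boundary data and examples}\label{app}

\subsection{Condition (b) is generic}
Let $\mathcal P$ be the space of polynomials of degree at most $2n+3$, and fix $\varphi\in C^\infty(\p\Omega)$. We claim that for almost every $P\in\mathcal P$, no affine function is tangent to $\varphi+P$ at $n+2$ points.

Consider the tuples $(y_1,\dots,y_{n+2},\ell,P)$ in which the $y_k\in\p\Omega$ are distinct and $\ell$ is tangent to $\varphi+P$ at each $y_k$. They are defined by $n(n+2)$ equations. These equations are independent, because elements of $\mathcal P$ interpolate arbitrary $1$-jets at $n+2$ distinct points. So the tuples form a manifold of dimension
\[(n+2)(n-1)+(n+1)+\dim\mathcal P-n(n+2)=\dim\mathcal P-1 .\]
Its projection to $\mathcal P$ has measure zero.

\subsection{A condition on the data is needed}
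If $g$ is smooth, convex and nowhere analytic, then $u=g(x_1)$ solves \eqref{dppd} with $Z=\emptyset$ and smooth boundary data. It is nowhere analytic and nowhere admissible, and $\Lambda=\Omega$.

\subsection{The dimension bound is attained}
Write $x=(x',x'')\in\R^2\times\R^{n-2}$. By the Cauchy--Kovalevskaya theorem, near the origin of $\R^2$ there is an analytic function $w$ with
\[\Delta w+(n-2)\det D^2w=0,\qquad w(x_1,0)=x_1^3,\qquad w_2(x_1,0)=0 .\]
Its expansion is $w=x_1^3-3x_1x_2^2+O(|x'|^4)$. On a small ball $\Omega$ centered at the origin,
\[u=w(x')+\tfrac12|x''|^2\]
is a solution of \eqref{eq} with $\Lambda=\emptyset$ and $S=\{x'=0\}$. The index equals $2$ on $S$.

This branching is stable. For small $\e$ and $|q|\leq\e$, the preimage under $Du$ of the circle $\{|p'|=\e,\ p''=q\}$ is one closed curve, which covers the circle twice and avoids $S$. Let $\tilde\varphi$ satisfy (b) and be $C^4$-close to $u|_{\p\Omega}$. Let $\tilde u$ be the corresponding solution without poles, and let $\tilde S$ be its branch set. By the comparison principle, (B) and (C), $\tilde u$ is close to $u$ in $C^1(\bar\Omega)$, and in $C^2$ on compact subsets of $\Omega\setminus S$. So $D\tilde u$ is proper over a neighborhood of the origin containing these circles, and each circle is still covered twice by a connected curve.

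A covering of a disc is trivial. Hence each disc $\{|p'|\leq\e,\ p''=q\}$ meets $D\tilde u(\tilde S)$. The Lipschitz map $D_{x''}\tilde u$ therefore sends $\tilde S$ onto a set containing a ball of $\R^{n-2}$, and $\mathcal H^{n-2}(\tilde S)>0$.

\begin{thebibliography}{99}

\bibitem{Al} F. J. Almgren, Jr., \emph{Almgren's big regularity paper}, World Scientific, 2000.

\bibitem{DS} C. De Lellis and E. Spadaro, \emph{$Q$-valued functions revisited}, Mem. Amer. Math. Soc. 211 (2011), no. 991.

\bibitem{Fe} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{GMZ} Z. Gao, X.-N. Ma and D. Zhang, \emph{The Dirichlet problem of the homogeneous $k$-Hessian equation in a punctured domain}, preprint, 2023.

\bibitem{GW} S. Gleason and T. Wolff, \emph{Lewy's harmonic gradient maps in higher dimensions}, Comm. Partial Differential Equations 16 (1991), 1925--1968.

\bibitem{HL16} F. R. Harvey and H. B. Lawson, Jr., \emph{The Dirichlet problem with prescribed interior singularities}, Adv. Math. 303 (2016), 1319--1357.

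\bibitem{HL18} F. R. Harvey and H. B. Lawson, Jr., \emph{Tangents to subsolutions: existence and uniqueness, Part I}, Ann. Fac. Sci. Toulouse Math. 27 (2018), 777--848.

\bibitem{Dir} \emph{Interior regularity for Dir-stationary multi-valued maps}, arXiv:2612.14962.

\bibitem{ITW} N. Ivochkina, N. S. Trudinger and X.-J. Wang, \emph{The Dirichlet problem for degenerate Hessian equations}, Comm. Partial Differential Equations 29 (2004), 219--235.

\bibitem{Kr} N. V. Krylov, \emph{On the general notion of fully nonlinear second-order elliptic equations}, Trans. Amer. Math. Soc. 347 (1995), 857--895.

\bibitem{La} D. Labutin, \emph{Potential estimates for a class of fully nonlinear elliptic equations}, Duke Math. J. 111 (2002), 1--49.

\bibitem{Le} L. Lempert, \emph{Solving the degenerate complex Monge--Amp\`ere equation with one concentrated singularity}, Math. Ann. 263 (1983), 515--532.

\bibitem{Lw} H. Lewy, \emph{On the non-vanishing of the Jacobian of a homeomorphism by harmonic gradients}, Ann. of Math. 88 (1968), 518--529.

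\bibitem{Re} Yu. G. Reshetnyak, \emph{Space mappings with bounded distortion}, Amer. Math. Soc., 1989.

\bibitem{Sa} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007), 557--578.

\bibitem{St} S. Stanbury, \emph{Regularity of $Q$-valued $C^1$ harmonic functions with applications to stable minimal hypersurfaces}, arXiv:2611.14409.

\bibitem{TW97} N. S. Trudinger and X.-J. Wang, \emph{Hessian measures I}, Topol. Methods Nonlinear Anal. 10 (1997), 225--239.

\bibitem{TW99} N. S. Trudinger and X.-J. Wang, \emph{Hessian measures II}, Ann. of Math. 150 (1999), 579--604.

\bibitem{X} L. Xiao, \emph{Solving the Dirichlet problem with prescribed density}, arXiv:2608.26398.

\bibitem{ZZ} W. Zhang and Q. Zhou, \emph{Regularity and convexity of solutions to the homogeneous $k$-Hessian equation}, arXiv:2612.43400.

\end{thebibliography}
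\end{document}
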